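# A block-parallel schedule is its own clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot, Sené and Tapin proved that evaluating one step of a block-parallel Boolean automata network is PSPACE-complete. We give a proof with no prime numbers, no binary counter and no recording automaton. It rests on one observation: automata that simply negate themselves already tell the time. The same observation gives a short proof of the authors' classification of block-parallel schedules.

## 1. Known results and what is new

A *network* $f$ consists of $N\ge1$ automata with finite alphabets $X_i$ and local functions $f_i:\prod_k X_k\to X_i$. In decision problems, all alphabets are $\{0,1\}$ and the $f_i$ are given as circuits.

A *block-parallel schedule* $\mu$ partitions the automata into nonempty sequences, called *o-blocks*. At *substep* $t=0,1,2,\dots$, each o-block $(i_0,\dots,i_{j-1})$ selects the automaton $i_{t\bmod j}$. The selected automata form a set $W_t$, and they apply their local functions simultaneously. Let $L$ be the least common multiple of the o-block lengths. One *step* $f_\mu$ consists of substeps $0,\dots,L-1$.

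I take the main theorem of [1] to be the one highlighted in its abstract, on which its later PSPACE results build.

**Main Theorem** (Perrot, Sené and Tapin [1, Theorem 4], first published in [3]). *Given a Boolean network $f$, a schedule $\mu$, configurations $x,x'$ and an automaton $i$, each of the following questions is PSPACE-complete.*

1. *Is $f_\mu(x)_i=1$?*
2. *Is $f_\mu(x)=x'$?*
3. *Is $f_\mu(x)=x$?*

**The previous proof.** The simplest proof I know is that of [1, 3]; I have not been able to search the later literature. It uses the prime number theorem and a sieve to build inert o-blocks that make $L$ exponential. It then computes $L$ and builds a binary counter modulo $L$. It iterates a circuit, records the answer in an extra automaton, and resets the circuit when the counter reaches $L-1$.

**What is new.** Here the o-blocks that make the step long also keep time, so the counter and its arithmetic disappear. The control mechanism is just NOT gates and one all-zero test. The reduction never computes $L$, and the only number theory is a two-line estimate. Sections 2 and 3 contain the entire proof, starting from the definition of PSPACE.

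Section 4 uses the same clock to prove the other principal result of [1], the classification and counting of schedules. One three-letter network replaces a nested case analysis with three different constructions. Section 5 derives the remaining PSPACE-completeness theorems of [1].

**Borrowed ideas.** Running a computation in singleton o-blocks while other o-blocks inflate $L$ is the idea of [1, 3]. The integral estimate in Section 3 is the classical argument of Gelfond and Schnirelman, also found by Nair [4]. The cycle of words in Section 2 is that of a Johnson counter.

## 2. The clock

**Clock Lemma.** *Take o-blocks whose lengths have least common multiple $\Lambda$, and let each automaton negate its own bit when updated. Let $c^t$ be the configuration after $t$ substeps, starting from all zeros. Then $c^s=c^t$ if and only if $s\equiv t\pmod{2\Lambda}$.*

*Proof.* An o-block of length $j$ fills with ones from left to right, and then with zeros. It therefore cycles through $2j$ distinct words. For example,
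$$000\to100\to110\to111\to011\to001\to000.$$
The least common multiple of the numbers $2j$ is $2\Lambda$. ∎

## 3. Proof of the Main Theorem

**Membership.** Store the current configuration and one pointer per o-block. Perform substeps until all pointers are back at the start simultaneously. This computes $f_\mu(x)$ in polynomial space.

**Hardness.** Fix a deterministic polynomial-space machine that always halts, and an input. Let $b=1$ if the machine accepts and $b=0$ otherwise.

Encode its configurations in the usual way by words of polynomial length $n$, reserving $1^n$ for "has accepted" and $0^n$ for "has rejected". In polynomial time we can write down the initial word $a$ and a circuit $C$ that performs one move and fixes the two reserved words. A run cannot repeat a configuration before halting, so
$$C^t(a)=b^n\qquad\text{for all }t\ge 2^n. \tag{1}$$

Put $m=2n+1$. The network has three parts.

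- **Clock $z$:** o-blocks of lengths $1,2,\dots,m$, whose automata negate themselves.
- **Padding $u$:** o-blocks of lengths $2,4,\dots,2m$, whose automata never change.
- **Data $y$:** $n$ singleton o-blocks, with the rule
$$y\leftarrow\begin{cases}a&\text{if $z$ is all zeros},\\ C(y)&\text{otherwise.}\end{cases}$$

This network has $O(n^2)$ automata and is built in polynomial time. One step has $L=2\Lambda$ substeps, where $\Lambda=\operatorname{lcm}(1,\dots,m)$.

The polynomial $(\xi(1-\xi))^n$ has integer coefficients and degree $m-1$, so $\Lambda\int_0^1(\xi(1-\xi))^n\,d\xi$ is a positive integer. The integrand is at most $4^{-n}$. Hence $\Lambda\ge4^n$, and in particular $L-1\ge2^n$.

Start with $z=0$. By the Clock Lemma, $z$ first returns to $0$ after exactly $L$ substeps. Thus the first substep loads $a$, and the remaining $L-1$ substeps apply $C$. By (1),
$$f_\mu(0,u,y)=(0,u,b^n). \tag{2}$$

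Take $x=(0,0,0^n)$ and $x'=(0,0,1^n)$, and let $i$ be any data automaton. Questions 1 and 2 have answer yes exactly when the machine accepts. Question 3 has answer yes exactly when it rejects. Since PSPACE is closed under complement, all three are PSPACE-hard. ∎

## 4. The same clock classifies schedules

The *limit dynamics* of $f_\mu$ is its restriction to its periodic points. Directly from the definition of a schedule,
$$|W_t|\text{ is the number of o-blocks},\qquad W_s=W_t\iff s\equiv t\pmod L. \tag{3}$$

Let $\mu,\mu'$ be schedules on the same automata, with update sets $W_t,W'_t$. Write $\mu\equiv_\star\mu'$ if there is an $s\ge 0$ such that $W'_t=W_{s+t}$ for all $t$. Write $\mu\equiv_0\mu'$ if this holds with $s=0$. By (3), either relation forces the two schedules to have the same $L$, so these are the relations defined in [1].

**Theorem 2** ([1, Lemmas 2 and 4], first published in [2]). *Let $f$ range over networks with finite alphabets.*

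*(a) $\mu\equiv_0\mu'$ if and only if $f_\mu=f_{\mu'}$ for every $f$.*

*(b) $\mu\equiv_\star\mu'$ if and only if $f_\mu$ and $f_{\mu'}$ have isomorphic limit dynamics for every $f$.*

*Proof.* The forward direction of (a) is immediate. That of (b) is the standard argument, also used in [1]. A shift gives factorizations $f_\mu=BA$ and $f_{\mu'}=AB$. Since $A(BA)=(AB)A$, the map $A$ respects the dynamics and sends periodic points of $BA$ to periodic points of $AB$. Likewise, $B$ sends them back. Both $BA$ and $AB$ permute their own periodic points, so $A$ is a bijection between the two sets.

We prove both converses at once. By symmetry, assume that $\mu$ has at most as many o-blocks as $\mu'$. Let $c^s$ be the clock configurations of $\mu$. By the Clock Lemma, the configuration $c^s$ determines the set $W_s$. On the alphabet $\{0,1,\bot\}$, define
$$f_i(x)=\begin{cases}\neg x_i&\text{if $x=c^s$ and $i\in W_s$ for some $s$},\\ \bot&\text{otherwise.}\end{cases}$$
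Under $\mu$, the configurations $c^0$ and $c^L$ form a cycle of length two. Under any schedule, once $\bot$ appears, every later update writes $\bot$, and the orbit ends at the fixed point $\bot^N$.

Suppose the limit dynamics are isomorphic. Then $f_{\mu'}$ also has a cycle of length two, and $\bot$ never appears along it. Its first substep must therefore start from some $c^s$, with $W'_0\subseteq W_s$. Since $|W'_0|\ge|W_s|$, we get $W'_0=W_s$, and the next configuration is $c^{s+1}$. Repeating the argument gives $W'_t=W_{s+t}$ for all $t$, proving (b).

If $f_\mu=f_{\mu'}$, we may start this argument at $c^0$. Then $s=0$, proving (a). ∎

**Corollary** ([1, Theorems 1 and 2]). *The numbers of classes of $\equiv_0$ and $\equiv_\star$ are, respectively,*
$$\sum\frac{N!}{\prod_j(m_j!)^j}\qquad\text{and}\qquad\sum\frac{N!}{\operatorname{lcm}\{j:m_j>0\}\,\prod_j(m_j!)^j},$$
*summed over all nonnegative integers $m_1,\dots,m_N$ with $\sum_j jm_j=N$.*

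*Proof.* We count as in [1]. Specifying $(W_t)$ amounts to specifying, for each automaton, the length $j$ of its o-block and its position $r$ there. With $m_j$ o-blocks of length $j$, each pair $(j,r)$ with $0\le r<j$ is assigned to exactly $m_j$ automata, and every such assignment occurs. The first summand is the resulting multinomial coefficient.

Rotating all o-blocks shifts $(W_t)$ and preserves the $m_j$. By (3), each sequence has exactly $L$ distinct shifts, which gives the second summand. ∎

## 5. The remaining PSPACE-completeness results

This section is not needed for the Main Theorem. It shows that the simpler proof loses none of its applications.

**Theorem 3** ([1, Theorems 5, 6 and 11–13]). *The following questions about $f_\mu$ are PSPACE-complete.*

*(a) Does a given configuration have a preimage? Is it reachable from another given configuration?*

*(b) Is there an $x$ with $f_\mu^k(x)=x$? Here $k\ge1$ is either fixed or given in binary.*

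*(c) Does the dynamics contain a copy of $G$, for a fixed nonempty functional graph $G$?*

*(d) Is $f_\mu$ constant?*

*Proof.* Since $f_\mu$ is computable in polynomial space, exhaustive search and iteration solve all these problems in polynomial space. For hardness, use the network of Section 3.

Call a substep a *restart* if it begins with the clock at $0$. From any initial clock value $z$, the value after $t$ substeps is $z\oplus c^t$. Consequently:

- a full step preserves $z$;
- along a trajectory, restarts occur either never or exactly once every $L$ substeps;
- every restart after the first begins with $y=b^n$, and on a periodic trajectory so does the first.

**(a)** A step preserves $z$. So by (2), the configuration $(0,0,1^n)$ has a preimage exactly when $b=1$. It is reachable from $(0,0,0^n)$ under the same condition.

**(b), (c)** Let $G$ be a map with a cycle of length $k$. For (b), take $G(v)=v+1\bmod k$. Let $q$ be the least power of two exceeding $kL$. It has polynomially many bits, since $L\le2\cdot m!$. Add two binary registers in singleton o-blocks:

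- $v$ becomes $G(v)$ at each restart and is otherwise unchanged (unused codes stay fixed);
- $r$ becomes $0$ at each restart that begins with $y=1^n$, and becomes $r+1\bmod q$ at every other substep.

If $b=1$, the configurations with $(z,u,y,r)=(0,0,1^n,L-1)$ contain a copy of $G$. If $b=0$, then $r$ is never reset on a periodic trajectory, so $k$ steps add $kL\not\equiv0\pmod q$ to it. Hence no configuration returns after $k$ steps, and there is no copy of $G$.

**(d)** Give the clock and padding automata the constant function $0$ instead. Replace the data by a pair $(t,y)$ in singleton o-blocks, with $t$ taken modulo $2^{n+1}$, and use the rule
$$F(t,y)=\begin{cases}(0,1^n)&\text{if }y=1^n,\\ (1,a)&\text{if }y\ne1^n\text{ and }t=0,\\ (t+1,C(y))&\text{otherwise.}\end{cases}$$
If $b=1$, then by (1) every orbit of $F$ reaches the fixed point $(0,1^n)$. It does so within $L$ substeps, because there are only $2^{2n+1}\le L$ pairs. If $b=0$, the orbit of $(0,0^n)$ never reaches that fixed point. Thus $f_\mu$ is constant exactly when $b=1$. ∎

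The enumeration algorithms of [1] and its results on bijective and identity dynamics are separate, and are not treated here.
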